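\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ps}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title[Hohenberg-Kohn for interactions in infinite volume]{The Hohenberg-Kohn theorem for interactions\\ in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Hohenberg-Kohn theorem for interactions holds uniformly in the number $N$ of particles, for fermions and bosons, at zero and at positive temperature. For superstable pair potentials with integrable tails, we show that a state of positive density cannot be within $o(N)$ of equilibrium for two different interactions. It follows that the density and the pair correlation function of an infinite quantum gas determine its interaction and its periodic external potential. The potentials are only assumed to be locally in $L^p$, with $p>2$ in three dimensions. For bosons, the uniform estimate also allows an arbitrary repulsive singularity at the origin.
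\end{abstract}

\maketitle

\section{Introduction}

Scattering experiments on a liquid or a crystal measure its density and its pair correlation function, and one would like to recover the forces from these data. The measurements are made on bulk matter and give quantities per particle. The relevant uniqueness question is therefore posed in the thermodynamic limit.

For finite systems the answer is known. Hohenberg and Kohn \cite{HK} and Mermin \cite{Mermin} gave the variational argument for external potentials, and Henderson \cite{Henderson} applied it to pair potentials. At zero temperature it needs unique continuation \cite{Lieb}, which was established in \cite{G18}. Garrigue \cite[Section 2.4]{G19} then proved the Hohenberg-Kohn theorem for interactions: for potentials $v_i,w_i\in L^p+L^\infty$ with $p>\max(2d/3,2)$, the non-negative number
\begin{equation}\label{d}
\mathbf d=-\int(v_1-v_2)(\rho_1-\rho_2)-\iint(w_1-w_2)(x-y)\,\big(\rho^{(2)}_1-\rho^{(2)}_2\big)(x,y)\,dx\,dy,
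\end{equation}
formed with two ground states, vanishes only if $v_1-v_2$ and $w_1-w_2$ are constant. The same paper contains a version for Gibbs states.

These results do not prevent $\mathbf d/N$ from tending to zero. Frommer, Hanke and Jansen \cite{FHJ} pointed out this gap in Henderson's passage to infinite volume, and closed it for classical gases. On the lattice at positive temperature the question was settled in \cite{GR,Roos}, and a quantitative version is in \cite{AAKS}. We have not found such a result for quantum particles in the continuum in the literature.

In Theorem \ref{main} we replace $\mathbf d>0$ by $\mathbf d\ge cN$. The constant is uniform in $N$, in the temperature down to $T=0$, and over bounded sets of potentials. Corollary \ref{hend} is the resulting uniqueness theorem in infinite volume. For $d\le6$ every exponent $p$ of \cite{G19} is allowed. We add two usual conditions for the thermodynamic limit, superstability and an integrable tail. Coulomb tails and hard spheres are not covered, and $c$ is not explicit. For fermions with a Lennard-Jones type core we obtain the estimate only when $w_1-w_2$ is analytic (Section \ref{analytic}).

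The proof has three parts. Section \ref{loc} gives local energy bounds in the spirit of \cite{Ruelle,LN}, using localization in Fock space \cite{HLS}. Section \ref{glob} reduces the theorem to a local statement by Bogoliubov's double commutator argument, as in \cite{MW}. Section \ref{one} proves this statement by a unique continuation argument for two particles, the others being treated as a parameter. For fermions we use Gaussian weights as in \cite{Poon,Esc}, and a variant of the passage from a large zero set to a zero of infinite order \cite{FG}. For bosons we combine positivity and analyticity of a semigroup, as in \cite{Simon}.

\section{Hohenberg-Kohn for interactions, uniformly in $N$}

\subsection{Setting}
We write $\ps x=(1+|x|^2)^{1/2}$ and $B_r=B(0,r)$. For $a\in\Z^d$, we denote by $n_a$ the number of particles in $Q_a=a+[0,1)^d$. Fix $M\ge1$, $\sigma>d$, a finite $p>\max(1,d/2)$, and an even function $\bar w\in L^p_{\rm loc}(\R^d\setminus\{0\})$ such that $\bar w\ge M\ps x^{-\sigma}$, with equality for $|x|\ge M$. A pair $(v,w)$ of real functions is \emph{bounded} if $w$ is even and
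\[
\sup_a\|v\|_{L^p(Q_a)}\le M,\qquad |w|\le\bar w .
\]
It is \emph{admissible} if in addition $w$ is superstable, that is, for all $n$,
\begin{equation}\label{ss}
\sum_{1\le i<j\le n}w(x_i-x_j)\ge M^{-1}\sum_an_a^2-Mn .
\end{equation}
We consider two cases.
\begin{itemize}
\item[(F)] Fermions with $q$ spin states, with $p>\max(2d/3,d-2)$ and $\bar w\in L^p(\R^d)$.
\item[(B)] Spinless bosons, with $p\ge2$. If $d=1$ we also assume $\bar w\in L^p(\R)$.
\end{itemize}
In dimension three, both cases contain the screened Coulomb interaction, and (B) contains the Lennard-Jones potential. The Hamiltonian
\[
H^N(v,w)=\sum_{i=1}^N\big(-\Delta_i+v(x_i)\big)+\sum_{1\le i<j\le N}w(x_i-x_j)
\]
is defined as a form sum on $\Omega^N$ with Dirichlet conditions, in one of two settings.
\begin{itemize}
\item[(a)] $\Omega=\R^d$, $T=0$ and $N\ge2$.
\item[(b)] $\Omega$ is a cube, $M^{-1}\le N/|\Omega|\le M$ and $0\le T\le M$.
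\end{itemize}
The free energy of a state is $\cE(\Gamma)=\tr H^N\Gamma-TS(\Gamma)$, where $S(\Gamma)=-\tr\Gamma\ln\Gamma$. Its infimum is $E$, and its minimizers are the equilibrium states. The densities $\rho_\Gamma$ and $\rho^{(2)}_\Gamma$ have masses $N$ and $N(N-1)/2$.

\subsection{The uniform estimate}

\begin{theorem}[Uniform Hohenberg-Kohn for interactions]\label{main}
Assume \textup{(F)} or \textup{(B)}. Let $\varphi\in C_c^\infty(\R^d\setminus\{0\})$ and $R,\delta>0$. There is $c>0$, depending only on $\varphi,R,\delta,d,q,p,\sigma,M,\bar w$, such that the following holds in setting \textup{(a)}, and in setting \textup{(b)} when $N\ge1/c$.

Let $(v_1,w_1)$ and $(v_2,w_2)$ be admissible. Write $(v_2-v_1,w_2-w_1)=\kappa(\nu,u)$, with $0<\kappa\le2$ and $(\nu,u)$ bounded, and put
\[
D(x)=\Big|\int\varphi u\Big|+\sup_{B(x,R)}|\nabla\varphi*\nu| .
\]
Then every $N$-particle state $\Gamma$ such that
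\begin{equation}\label{hyp}
\iint_{|x-y|\le R}D(x)\,\rho_\Gamma^{(2)}(x,y)\,dx\,dy\ge\delta N
\end{equation}
satisfies
\begin{equation}\label{concl}
\big(\cE_1(\Gamma)-E_1\big)+\big(\cE_2(\Gamma)-E_2\big)\ge c\kappa^2N .
\end{equation}
In particular, if $\Gamma_1,\Gamma_2$ are equilibrium states and $\Gamma_1$ satisfies \eqref{hyp}, then $\mathbf d\ge c\kappa^2N$.
\end{theorem}

The last assertion follows from $\mathbf d=\cE_2(\Gamma_1)-E_2+\cE_1(\Gamma_2)-E_1$. One can always take $\kappa=2$. Condition \eqref{hyp} says that a positive fraction of the particles have a neighbour and are located where the two systems differ. For a given state it holds with some $\varphi,R,\delta$, unless $w_1=w_2$ and $v_1-v_2$ is constant. Setting (a) thus contains the theorem of \cite{G19} for admissible potentials.

In setting (b), cut $\Omega$ into at most $N/2$ cubes of bounded size. We see that, for $R$ large, every configuration has at least $N/2$ pairs at distance at most $R$. Hence \eqref{hyp} holds for all states as soon as $D\ge2\delta$.

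The order $\kappa^2N$ is optimal. Indeed, if $\bar w\in L^p$ then $\mathbf d\le CN$ in setting (b), by Lemma \ref{local} below. If the segment between the two systems is cut into $k$ equal pieces, the corresponding values of \eqref{d} add up to $\mathbf d/k$, so one of them is at most $CN/k^2$.

\subsection{Infinite systems}
The density and the pair correlation function per particle are
\[
\bar\rho_\Gamma(x)=\frac1N\sum_{a\in\Z^d}\rho_\Gamma(x+a),\qquad g_\Gamma(x)=\frac1N\int\rho^{(2)}_\Gamma(y+x,y)\,dy .
\]

\begin{corollary}[Quantum Henderson theorem]\label{hend}
Assume \textup{(F)} or \textup{(B)}, and let $T\ge0$. Let $(v_1,w_1)$ and $(v_2,w_2)$ be admissible, with $v_1,v_2$ $\Z^d$-periodic and $w_1-w_2\in L^p(\R^d)$. Let $\Gamma_{1,N},\Gamma_{2,N}$ be equilibrium states in cubes $\Omega_N$, with $N/|\Omega_N|\to\rho\in(0,\infty)$. If
\[
\bar\rho_{\Gamma_{1,N}}-\bar\rho_{\Gamma_{2,N}}\to0\qquad\text{and}\qquad g_{\Gamma_{1,N}}-g_{\Gamma_{2,N}}\to0
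\]
as distributions along a subsequence, then $w_1=w_2$ and $v_1-v_2$ is constant.
\end{corollary}

There is no assumption of low density, of a spectral gap or of uniqueness of the phase. The condition $w_1-w_2\in L^p$ is automatic in case (F).

\begin{proof}
Enlarging $M$, we are in setting (b). If the conclusion fails, we can choose $\varphi$ and $R$ so that $D$ is a positive constant, and Theorem \ref{main} gives $\mathbf d\ge cN$. On the other hand, by Lemmas \ref{local} and \ref{tagged} below and the convexity of $f\mapsto\int|\nabla\sqrt f|^2$, the functions $\sqrt{\bar\rho}$ and $\sqrt g$ are bounded in $H^1_{\rm loc}$, and $\sup_a\int_{Q_a}g\le C$. So the two differences tend to zero weakly in $L^{p'}_{\rm loc}$, and the tail of $w_1-w_2$ contributes uniformly little to $\mathbf d/N$. Hence $\mathbf d/N\to0$, a contradiction.
\end{proof}

\section{Local bounds}\label{loc}

From now on $\Omega$ is a cube of side at least $2$ with $|\Omega|\ge N/M$, and $0\le T\le M$. We need the slightly more general Hamiltonians
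\begin{equation}\label{ref}
H^n=\sum_{i=1}^n\big(-\Delta_i+v(x_i)\big)+\sum_{i<j}W(x_i,x_j),\qquad H=H^N .
\end{equation}
Here $\sup_a\|v\|_{L^p(Q_a)}\le M$, and $W$ is symmetric, satisfies $|W(x,y)|\le2\bar w(x-y)$, and obeys \eqref{ss} with $2M$ in place of $M$. Taking $n=2$ in \eqref{ss} shows that $W_-\le C\ps{x-y}^{-\sigma}$. We call $E^n$ the minimal free energy of $n$ particles. Constants never depend on $N,\Omega,T,v,W$. The local energy near the site $a$ is the form
\[
h_a=\sum_{b\in\Z^d}\ps{b-a}^{-\sigma}(t_b+n_b^2),\qquad t_b=\sum_j\nabla_j^*\one_{Q_b}(x_j)\nabla_j .
\]

\subsection{The local energy}

\begin{lemma}\label{local}
For $n\in\{N-2,N\}$, every $n$-particle state $\Sigma$ and every site $a$, we have $\tr h_a\Sigma\le C(\cE(\Sigma)-E^N+C)$.
\end{lemma}

\begin{proof}
\emph{Adding a particle.} We first show that $E^{k+1}\le E^k+C$ for $k<N$. Let $\Gamma$ be a $k$-particle equilibrium state, and let $f\in C_c^\infty(B_\varrho)$ be normalized, with $\varrho$ small in terms of $M$. Averaging over the cube concentric with $\Omega$ and of half its side, we find a point $b$ such that
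\[
\int_{B(b,3\varrho)}\rho_\Gamma\le\frac12,\qquad\iint_{|x-y|>\varrho}|f(x-b)|^2\,\bar w(x-y)\rho_\Gamma(y)\le C .
\]
Let $J^2+J'^2=1$, where $J,J'$ are smooth functions of $\min_j|x_j-b|$, with $J=0$ below $2\varrho$ and $J=1$ above $3\varrho$. Consider the normalizations of $J\Gamma J$ and $J'\Gamma J'$. Their weighted mean free energy is at most $E^k+C\varrho^{-2}+T\ln2$, by the IMS formula and because $J\Gamma J$ has the same non-zero spectrum as $\Gamma^{1/2}J^2\Gamma^{1/2}$. The first has weight at least $1/2$, so its free energy is at most $E^k+C$. It has no particle in $B(b,2\varrho)$. Adding one in the orbital $f(\cdot-b)$ therefore preserves the entropy and costs a bounded energy.

\emph{Removing particles.} Take $a=0$. For small $\ep$, let $\theta=\ep\ps{\ep x}^{-\sigma}$, $\chi=\sqrt\theta$ and $\eta=\sqrt{1-\theta}$. The isometry $f\mapsto\chi f\oplus\eta f$ lifts to an isometry from the Fock space into its tensor square. The two marginals $\Sigma_\chi,\Sigma_\eta$ of the image of $\Sigma$ have the reduced density matrices of $\Sigma$, multiplied on both sides by $\chi$ or $\eta$, and $S(\Sigma)\le S(\Sigma_\chi)+S(\Sigma_\eta)$; see \cite[Appendix A]{HLS}. The state $\Sigma_\eta$ has at most $N$ particles, so the first step gives
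\[
\cE(\Sigma_\eta)\ge E^N-C-C\int\theta\rho_\Sigma .
\]
Fix $0<s<(\sigma-d)/2$. Comparison with the ideal gas with one-body operator $-\Delta/4+\ps x^s$ bounds $TS(\Sigma_\chi)$ by the corresponding energy of $\Sigma_\chi$ plus a constant. We also have $|\nabla\chi|^2+|\nabla\eta|^2\le C\theta$ and $v\ge\Delta/2-C$. With $\theta_i=\theta(x_i)$, the IMS formula now yields
\begin{equation}\label{thin}
\cE(\Sigma)-E^N+C\ge\tr\Sigma\Big[\sum_j\big(\chi(-\tfrac14\Delta-C\ps x^s)\chi\big)_j+\sum_{i<j}(\theta_i+\theta_j-\theta_i\theta_j)W_{ij}\Big].
\end{equation}

Write $\theta_i+\theta_j-\theta_i\theta_j=(2-\ep)\min(\theta_i,\theta_j)+r(x_i,x_j)$, so that $0\le r\le|\theta_i-\theta_j|+\ep\min(\theta_i,\theta_j)$. Applying superstability to the particles with $\theta_i>t$ and integrating in $t$ gives
\begin{equation}\label{cake}
\sum_{i<j}\min(\theta_i,\theta_j)W_{ij}\ge\sum_b\theta(b)(cn_b^2-Cn_b),
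\end{equation}
with $c$ independent of $\ep$. The terms containing $r$ are at least $-C\sum_bn_b^2\sum_{b'}k(b,b')$, where $k(b,b')=\ps{b-b'}^{-\sigma}\sup_{Q_b\times Q_{b'}}r$. As $\ep\to0$ we have $\sum_{b'}k(b,b')\le o(1)\theta(b)$ uniformly in $b$, by considering three regions.
\begin{itemize}
\item If $|b-b'|\le\ep^{-1/2}$, then $r\le C\ep^{1/2}\theta(b)$.
\item The other $b'$ with $\theta(b')\le2^\sigma\theta(b)$ contribute at most $C\ep^{(\sigma-d)/2}\theta(b)$.
\item If $\theta(b')>2^\sigma\theta(b)$, then $\ep|b-b'|\ge\ps{\ep b}/2$, so $k(b,b')\le C\ep^{\sigma-1}\theta(b)\theta(b')$. These terms add up to at most $C\ep^{\sigma-d}\theta(b)$.
\end{itemize}
For a fixed small $\ep$, the terms containing $r$ are thus absorbed by \eqref{cake}. So are the terms linear in $n_b$, up to a constant, because $\sum_b\theta(b)\ps b^{2s}<\infty$. Since $\nabla^*\theta\nabla\le2\chi(-\Delta)\chi+C\theta$, the bracket in \eqref{thin} is at least $ch_0-C$.
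\end{proof}

\subsection{The equation for two particles}
If $T=0$, let $\Psi$ be a ground state of $H$, chosen non-negative for bosons, and put $H'=E^N$. If $T>0$, let $\Psi(X,X')$ be the kernel of the square root of the Gibbs state, and let $H'$ be $H$ acting on the auxiliary variable $X'$. In both cases $(H-H')\Psi=0$. We set
\[
m_a=\ps{\Psi,h_a\Psi}+\one_{T>0},
\]
and $m_a\le C$ by Lemma \ref{local}.

We work near the site $0$. Let $z=(x,y)\in\R^{2d}$ be the positions of the first two particles. Let $Y$ collect the other positions $y_j$, all spins, and $X'$. Define
\[
\psi(z,Y)=\binom N2^{1/2}m_0^{-1/2}\,\Psi,\qquad\text{so that}\quad\int|\psi|^2dY=\rho^{(2)}(z)/m_0 .
\]
By Lemma \ref{local} there are $c_1,C_1>0$ such that $\tilde H=H^{N-2}-c_1h_0+C_1$ has the form domain of $H^{N-2}$ and a minimal free energy at least $E^N$. We introduce two operators acting on $Y$,
\[
K=c_1h_0+|\tilde H-H'|,\qquad\cR=(\tilde H-H')_- .
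\]
Then $0\le\cR\le K$, and $\cR=0$ if $T=0$. For $z\in\Omega^2$, the equation $(H-H')\Psi=0$ becomes
\begin{equation}\label{eq}
(-\Delta_z+K+V-2\cR)\psi=0,
\end{equation}
where $V=v(x)+v(y)+W(x,y)+\sum_j\big(W(x,y_j)+W(y,y_j)\big)-C_1$.

\begin{lemma}\label{tagged}
For every real $\chi\in C_c^\infty(\R^{2d})$ and every $\lambda\ge1$,
\begin{gather}
\|\chi\psi\|^2+\|\nabla_z(\chi\psi)\|^2+\|K^{1/2}\chi\psi\|^2\le C_\chi,\label{cacc}\\
\ps{\chi\psi,\cR\one_{\cR>\lambda}\chi\psi}\le C_\chi e^{-c_2\lambda}.\label{tail}
\end{gather}
In case \textup{(F)} there is $\vartheta<3/4$ such that, for every ball $\cB\subset\R^{2d}$,
\begin{equation}\label{form}
\one_\cB|V|\le C_\cB\,\lambda^{\vartheta-1}(-\Delta_z+K+\lambda).
\end{equation}
\end{lemma}

\begin{proof}
The $L^2$ bound follows from the definition of $m_0$. Let $I<\infty$ be the left side of \eqref{cacc}. On the support of $\chi$ we have $V_-\le\frac12(-\Delta_z+K)+C$. Testing \eqref{eq} with $\chi^2\psi$ therefore gives $I\le C+4\ps{\chi\psi,\cR\chi\psi}$. This proves \eqref{cacc} and \eqref{tail} for $T=0$.

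Let $T>0$ and $Z=\tr e^{-H/T}$. For a bounded operator $B$ from the $N$-particle to the $(N-2)$-particle space, the bound $\one_{\cR>\lambda}\le e^{(H'-\tilde H-\lambda)/T}$ gives
\[
\|\one_{\cR>\lambda}B\Psi\|^2\le e^{-\lambda/T}Z^{-1}\tr B^*e^{-\tilde H/T}B\le e^{-\lambda/M}\|B\|^2 .
\]
Choose a cube $Q$ such that $\chi$ is supported in $Q^2$. Project $\chi\psi$ onto the Dirichlet modes of $Q^2$ with eigenvalue at most $k^2$, and onto the configurations with at most $k$ of the $y_j$ in $Q$. The squared error is at most $CI/k^2$. Each of the $O(k^{2d})$ remaining components has the form $B\Psi$ with $\|B\|\le Ck$, because $m_0\ge1$. Taking $k=e^{c\lambda}$ with $c$ small, we get
\[
\|\one_{\cR>\lambda}\chi\psi\|^2\le C(1+I)e^{-2c\lambda}.
\]
Hence $I\le C\lambda+C(1+I)e^{-c\lambda}$. A large fixed $\lambda$ gives \eqref{cacc}, and \eqref{tail} follows.

For \eqref{form}, take a normalized fermionic function of $Y$. Let $\rho$ be its density, multiplied by the square of a smooth cutoff around $Q_b$. Let $k_b$ be one plus the expectation of $t_{b'}+n_{b'}^2$, summed over $|b'-b|_\infty\le1$. The Cauchy-Schwarz and Lieb-Thirring \cite{LT} inequalities give
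\[
\Big(\int\rho\Big)^2+\int|\nabla\sqrt\rho|^2+\int\rho^{1+2/d}\le Ck_b .
\]
By H\"older's inequality if $p\ge1+d/2$, and by the Gagliardo-Nirenberg inequality otherwise,
\[
\|\rho\|_{p'}\le Ck_b^\vartheta\le C\lambda^{\vartheta-1}(k_b+\lambda),\qquad\vartheta=\max\Big(\frac d{2p},\ \frac12+\frac{d-2}{4p}\Big)<\frac34 .
\]
For bounded $x$ we have $\|\bar w(x-\cdot)\|_{L^p(Q_b)}\le C\ps b^{-\sigma}$. Summing over $b$ bounds the terms of $V$ that involve the $y_j$. The other terms are bounded by Sobolev's inequality in $x$ or in $y$, since $\vartheta\ge d/(2p)$.
\end{proof}

\section{From local tests to the uniform estimate}\label{glob}

An \emph{$\ell$-test} at the site $0$ is an operator $A=\frac12\sum_{i\ne j}\bar F\,\Pi_{ij}F$ such that, for some $r\le\ell-M$:
\begin{itemize}
\item $\Pi$ is self-adjoint on $L^2(\R^{2d})$, with a kernel in $C_c^1(B_r^4)$ of $C^1$ norm at most $\ell$, and $\Pi_{ij}$ is $\Pi$ acting on $(x_i,x_j)$;
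\item $F$ is a symmetric function of the positions which depends only on the particles in $B_\ell$, with $|F|\le1$ and $|\nabla F|\le\ell$;
\item $F$ vanishes if $B_{r+M}$ contains more than $\ell$ particles, or if a particle in $B_r$ is closer than $1/\ell$ to another one.
\end{itemize}
Tests at other sites are defined by translation. For a bounded pair $(\nu,u)$, let $\mathbb U=\sum_i\nu(x_i)+\sum_{i<j}u(x_i-x_j)$. The part of $\mathbb U$ which depends on $z$ is
\begin{equation}\label{U}
U(z,Y)=\nu(x)+\nu(y)+u(x-y)+\sum_j\big(u(x-y_j)+u(y-y_j)\big),
\end{equation}
and by symmetry
\begin{equation}\label{comm}
\ps{\Psi,i[A,\mathbb U]\Psi}=m_0\ps{F\psi,i[\Pi,U]F\psi}.
\end{equation}

The theorem follows from the next two statements. The first is proved in Section \ref{one}, and the second at the end of this section.

\begin{proposition}\label{prop}
Given $\varphi,R$ and $\delta'>0$, there is $\ell$ with the following property. For every Hamiltonian \eqref{ref}, every bounded $(\nu,u)$ and every site $a$ such that $B(a,\ell)\subset\Omega$ and
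\begin{equation}\label{good}
\iint_{x\in Q_a,\ |x-y|\le R}D(x)\rho^{(2)}(x,y)\,dx\,dy\ge\delta'm_a,
\end{equation}
there is an $\ell$-test $A_a$ at $a$ with $\ps{\Psi,i[A_a,\mathbb U]\Psi}\ge m_a/\ell$.
\end{proposition}

\begin{lemma}\label{cost}
Let $\mathcal S$ be a set of sites at mutual distances at least $3\ell$, with $B(a,\ell)\subset\Omega$, and let $A_a$ be an $\ell$-test at $a\in\mathcal S$. Then $A=\sum_{\mathcal S}A_a$ is bounded on the form domain of $H$, and
\[
\ps{A\Psi,(H-H')A\Psi}\le C_\ell\sum_{a\in\mathcal S}m_a .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the left side of \eqref{concl} is less than $\ep N$. We must show that $\ep\ge c\kappa^2$, and we may assume $\ep$ small.

In setting (a) we first truncate $\Gamma$, at the price of halving $\delta$, so that all particles lie in a finite union $\Omega_0$ of cubes $Q_a$. We set $D=0$ outside $\Omega_0$, and replace $\R^d$ by a large cube $\Omega$ whose boundary is as far from $\Omega_0$ as we wish. This can only increase $E_1$ and $E_2$.

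Let $G=\frac12\sum_{i\ne j}D(x_i)\one_{|x_i-x_j|\le R}$, whose expectation is the left side of \eqref{hyp}. We have $0\le G\le C\sum_an_a^2$. For $1/4\le s\le3/4$, put
\[
H_s=(1-s)H^N(v_1,w_1)+sH^N(v_2,w_2)-\frac{2\ep}\delta G .
\]
These operators are of the type \eqref{ref}. They have a common form domain, on which $\mathbb U$ is a bounded form. Their equilibrium states satisfy $\sum m_a\le CN$, the sum running over the cubes that meet $\Omega$. In setting (b) this follows from $m_a\le C$, and in setting (a) from superstability and $E^N\le CN$.

Let $E(s)$ be the minimal free energy of $H_s$, and $e(s)=E(s)-(1-s)E_1-sE_2$. Using $\Gamma$ as a trial state for $H_s$, and the equilibrium state of $H_s$ as a trial state for the two original systems, we get
\[
-\frac{2\ep}\delta\ps G_s\le e(s)\le-\ep N .
\]
Thus $\ps G_s\ge\delta N/2$ and $|e(s)|\le C_2\ep N$. With $\Lambda=40C_2\ep N$, the function $e(s)+\Lambda(s-1/2)^2$ has an interior minimum $s_0$. Hence, for some $\alpha\in\R$ and all small $t$,
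\begin{equation}\label{parab}
E(s_0+t)\ge E(s_0)+\alpha t-\Lambda t^2 .
\end{equation}

We take $H=H_{s_0}$. The left sides of \eqref{good} are at most $Cm_a$ and add up to at least $\delta N/2$. For a small $\delta'$, the sites satisfying \eqref{good} therefore have $\sum m_a\ge cN$. Let $\ell$ be given by Proposition \ref{prop}. The sites within distance $\ell$ of $\partial\Omega$ contribute $O(N^{1-1/d})$ in setting (b), and nothing in setting (a). We discard them and keep one residue class modulo an integer larger than $3\ell$. This gives a set $\mathcal S$ as in Lemma \ref{cost}, with $m:=\sum_{\mathcal S}m_a\ge cN$. Let $A$ be the sum of the tests provided by Proposition \ref{prop}.

For $\lambda\in\R$, use $e^{-it\lambda A}\Psi$ as a trial state for $E(s_0+t)$. Its entropy does not depend on $t$. Expanding to second order in $t$ and comparing with \eqref{parab} gives
\[
-\Lambda\le\lambda\kappa\ps{\Psi,i[A,\mathbb U]\Psi}+\lambda^2\ps{A\Psi,(H-H')A\Psi}.
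\]
Optimizing in $\lambda$ yields $\kappa^2(m/\ell)^2\le4\Lambda C_\ell m$, and so $\ep\ge c\kappa^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cost}]
The quantity to estimate is $\ps{A\Psi,HA\Psi}-\operatorname{Re}\ps{A^2\Psi,H\Psi}$, which is the expectation of $\frac12[A,[H,A]]$.

The operator $A_a$ only displaces particles inside $B(a,r)$, and vanishes unless their number is between $1$ and $\ell$. Hence $A_a$ and $A_a'=[\nabla,A_a]$ are bounded uniformly in $N$. They are unchanged when multiplied by the indicator $\one_a$ that $B(a,r)$ is occupied, and $\|\one_a\Psi\|^2\le Cm_a$. The $j$th component of $A_a'$ lives on $\{x_j\in B(a,\ell)\}$, and $A_b$ commutes with $A_a$ and $A_a'$ for $b\ne a$. The kinetic energy thus contributes
\[
\sum_a\Big(\|A_a'\Psi\|^2+\operatorname{Re}\ps{[A_a,A_a']\Psi,\nabla\Psi}\Big)\le C\sum_am_a .
\]

Let $\mathbb V$ be the potential energy. For $a\ne b$, only the interaction between the two balls in which $A_a$ and $A_b$ move particles survives in $[A_a,[\mathbb V,A_b]]$. This term contributes at most $C|a-b|^{-\sigma}m_a$, which is summable in $b$.

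For $a=b$, only the sum $\mathbb V_a$ of the terms involving a particle of $B(a,r)$ survives, and it is evaluated where $F\ne0$. Sobolev's inequality in each of these particles gives
\[
\one_{F\ne0}|\mathbb V_a|\le C\mathfrak q,\qquad\mathfrak q=\sum_j\Big(\nabla_j^*\one_{B(a,r)}(x_j)\nabla_j+\max(\ell,|x_j-a|)^{-\sigma}\Big).
\]
We have $\mathfrak q(A_a\Phi)\le C\mathfrak q(\Phi)$ for all $\Phi$, and $\mathfrak q(\Psi)\le Cm_a$. So this term contributes at most $Cm_a$. The same estimates show that $A$ is bounded on the form domain.
\end{proof}

\section{Unique continuation for two particles among many}\label{one}

We prove Proposition \ref{prop} by contradiction. Suppose that it fails for $\ell=n$, for every $n\ge1$, and translate the site to $0$. We obtain functions $\psi_n$, domains $\Omega_n\supset B_n$ and bounded pairs $(\nu_n,u_n)$. The particle number, the temperature and the Hamiltonian also depend on $n$. By \eqref{comm}, and since $-A$ is a test whenever $A$ is,
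\begin{equation}\label{zero}
\ps{F\psi_n,i[\Pi,U_n]F\psi_n}\to0\quad\text{uniformly over the $\ell$-tests, for each fixed $\ell$.}
\end{equation}

Along a subsequence, $\nu_n\rightharpoonup\nu$ in $L^p_{\rm loc}(\R^d)$ and $u_n\rightharpoonup u$ in $L^p_{\rm loc}(\R^d\setminus\{0\})$. Let $U$ be given by \eqref{U} for these limits. The functions $D_n$ are bounded and converge locally uniformly. Therefore \eqref{good} implies that $u\ne0$ or $\nu$ is not constant, and that the mass of $\psi_n$ in a fixed ball of $\R^{2d}$ stays away from zero. The next lemma is proved in the appendix.

\begin{lemma}\label{point}
There are $z_0\in\R^{2d}$, $\alpha>0$ and numbers $\ep_r>0$ such that, for all $0<r\le1$, all $Y$ and all $\lambda\in\R$,
\[
\big|\{z\in B(z_0,r):|U(z,Y)-\lambda|>\ep_r\}\big|\ge\alpha r^{2d}.
\]
\end{lemma}

Choose $R_0\ge1$ such that
\begin{equation}\label{mass}
\|\one_{B(z_0,R_0)}\psi_n\|\ge c>0,
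\end{equation}
and fix $\chi\in C_c^\infty(\R^{2d},[0,1])$ equal to $1$ on $B(z_0,20R_0)$. Fix also $(\sigma+d)/2<\sigma'<\sigma$ and put $\omega(Y)=1+\sum_j\ps{y_j}^{-\sigma'}$. Then $\omega^2\le C(1+h_0)$, so \eqref{cacc} gives, for every bounded open $\cB\subset\R^{2d}$,
\begin{equation}\label{fib}
\int\Big(\|\psi_n(\cdot,Y)\|^2_{H^1(\cB)}+\omega(Y)^2\|\psi_n(\cdot,Y)\|_{L^2(\cB)}^2\Big)dY\le C_\cB .
\end{equation}

\subsection{Invariance under $e^{itU}$}

\begin{lemma}\label{inv}
For every $t\in\R$ and every self-adjoint $\Pi$ with a kernel in $C_c^\infty$,
\[
\ps{e^{itU}\psi_n,\Pi e^{itU}\psi_n}-\ps{\psi_n,\Pi\psi_n}\to0 .
\]
\end{lemma}

\begin{proof}
Let the kernel be supported in $B_r^4$. Norms in $z$ are taken on $\cB=B_r^2$. Fix $\varrho,\ep\in(0,1)$ and $k\ge1$. A superscript $\varrho$ means that the pair potential is set to zero on $B_\varrho$. By Sobolev's inequality in $\R^d$, and because $\sigma'<\sigma$, there are $\tilde\nu,\tilde u\in C_c^\infty$, with $\tilde u$ even, such that
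\begin{equation}\label{strong}
\int_\cB|U^\varrho-\tilde U|\,|f|^2dz\le\ep\,\omega(Y)\|f\|_{H^1}^2\qquad\text{for all $f$ and $Y$.}
\end{equation}
In the same way, since $H^1(B_r)$ embeds compactly in $L^{2p'}(B_r)$,
\begin{equation}\label{weak}
\Big|\int_\cB(U_n^\varrho-U^\varrho)|f|^2dz\Big|\le o(1)\,\omega(Y)\|f\|_{H^1}^2 .
\end{equation}

Take $\beta\in C_c^\infty(\R^d)$ equal to $1$ on a large ball, and define
\[
\hat U=\sum_i\tilde\nu(x_i)+\sum_{i<j}\beta(x_i)\beta(x_j)\tilde u(x_i-x_j).
\]
For $z\in\cB$, the difference $\hat U-\tilde U$ depends only on $Y$. Take $\beta'\in C_c^\infty(\R^d)$ equal to $1$ on $B_{r+M}$ and on the supports of $\beta$ and $\tilde\nu$. Let $J=J_1J_2$, where
\begin{align*}
J_1&=\min\Big\{1,\ \Big(2-k^{-1}\sum_i\beta'(x_i)^2\Big)_+\Big\},\\
J_2&=\min\Big\{1,\ \min_{i\ne j}\big[(|x_i-x_j|/\varrho-1)_++(|x_i|-r)_+\big]\Big\}.
\end{align*}
For $|s|\le|t|$, the functions $F_s=Je^{is\hat U}$ define $\ell$-tests, with $\ell$ independent of $n$. We have
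\[
\frac d{ds}\ps{F_s\psi_n,\Pi F_s\psi_n}=\ps{F_s\psi_n,i[\Pi,\tilde U]F_s\psi_n}.
\]
Note that $|F_s\psi_n|\le|\psi_n|$ and $\|\Pi F_s\psi_n(\cdot,Y)\|_{H^1}\le C\|\psi_n(\cdot,Y)\|_{L^2}$. By \eqref{strong} and \eqref{fib}, replacing $\tilde U$ by $U^\varrho$ on the right costs at most $C\ep$, where $C$ does not depend on $\varrho,\ep,k$. By \eqref{weak}, replacing $U^\varrho$ by $U_n^\varrho$ costs $o(1)$. Finally $U_n^\varrho=U_n$ where $z\in\cB$ and $J\ne0$, so \eqref{zero} applies. Hence
\[
\limsup_n\big|\ps{Je^{it\tilde U}\psi_n,\Pi Je^{it\tilde U}\psi_n}-\ps{J\psi_n,\Pi J\psi_n}\big|\le C\ep|t| .
\]

It remains to remove the approximations, uniformly in $n$. By \eqref{fib}, $\|(1-J_1)\psi_n\|\to0$ as $k\to\infty$. Splitting according to whether $\omega\le\ep^{-1/2}$, we get from \eqref{strong} and \eqref{fib}
\[
\|J(e^{itU}-e^{it\tilde U})\psi_n\|^2\le C(1+|t|)\ep^{1/2}.
\]
If $J_2\ne1$, two particles of $B_{r+3}$ are closer than $2\varrho$. When this ball contains at most $k'$ particles, we use Sobolev's inequality in one of the two, together with \eqref{cacc}. This gives $\|(1-J_2)\psi_n\|^2\le Ck'\varrho^{d/p}+C/k'^2$ for every $k'$. We conclude by letting $k\to\infty$, then $\ep\to0$, then $\varrho\to0$.
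\end{proof}

\subsection{Fermions}
Let $\gamma$ be the standard Gaussian measure on $\R^{2d}$. The operator $\cO=-\Delta+\zeta\cdot\nabla$ on $L^2(\gamma)$ has the eigenvalues $0,1,2,\dots$, and $P=\one_{\cO<m}$ projects on the polynomials of degree less than $m$. In this subsection, norms are those of $L^2(d\gamma\,dY)$. For $0<r\le1$, put
\[
\phi_n(r)(\zeta,Y)=(\chi\psi_n)(z_0+r\zeta,Y),\qquad L=\cO+r^2K .
\]
Along a subsequence, the finite measures $\chi^2\rho_n^{(2)}/m_0$ converge weakly. So $\mu(r)=\lim_n\|\phi_n(r)\|^2$ exists, and by \eqref{mass} and \eqref{cacc},
\begin{equation}\label{mu}
ce^{-R_0^2/2r^2}\le\|\phi_n(r)\|^2\le Cr^{-2d}.
\end{equation}

\emph{Step 1. The function $\phi_n$ is far from being a polynomial.} We claim that for each $m$ there is $\eta_m>0$ such that, for every $r$,
\begin{equation}\label{poly}
\eta_m\,\mu(r)\le\liminf_n\|(1-P)\phi_n(r)\|^2 .
\end{equation}
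Non-zero polynomials vanish only on null sets. By compactness, a normalized polynomial of degree less than $m$ thus has $\gamma$-mass at least some $\eta_m>0$ on each subset of the unit ball of measure $\alpha$. By duality, $\|Pf\|^2\le(1-\eta_m)\|f\|^2$ whenever $f$ vanishes on such a set. Take $g\in C_c^\infty(-\ep_r,\ep_r)$ with $\int|g|^2=1$. By Lemma \ref{point}, the inequality applies to $f=g(U-\lambda)\phi_n$ for each $Y$ and $\lambda$. Plancherel's theorem in $\lambda$ gives
\[
\int|\hat g(t)|^2\|Pe^{itU}\phi_n\|^2dt=\int\|Pg(U-\lambda)\phi_n\|^2d\lambda\le(1-\eta_m)\|\phi_n\|^2 .
\]
By Lemma \ref{inv}, the left side is $\|P\phi_n\|^2+o(1)$. This proves \eqref{poly}.

\emph{Step 2. An evolution equation in the scale.} Let $r_0$ be small and $\tau=32R_0^2/r_0^2$. For $r\le r_0$ and $n$ large, \eqref{eq} takes the form
\begin{equation}\label{evol}
r\partial_r\phi_n=L\phi_n+B\phi_n+f_n .
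\end{equation}
Here $B=r^2(V\one_{\operatorname{supp}\chi}-2\cR\one_{\cR\le\lambda_r})$, with $\lambda_r=5\tau r_0/(c_2r)$. The source $f_n$ consists of $r^2[\Delta_z,\chi]\psi_n$ and $-2r^2\cR\one_{\cR>\lambda_r}\chi\psi_n$. With constants independent of $n$ and $r_0$, and for all $\lambda\ge1$,
\begin{gather}
\pm B\le Cr^{2-2\vartheta}\lambda^{\vartheta-1}(L+\lambda)+Cr/r_0,\label{B}\\
\|(L+1)^{-1/2}f_n\|^2\le Cr^{-2d}e^{-5\tau r_0/r}.\label{f}
\end{gather}
For \eqref{B}, use \eqref{form} with the parameter $\lambda/r^2$, and $\int|\nabla(f\sqrt\gamma)|^2d\zeta\le\ps{f,(\cO+d)f}$. For \eqref{f}, use that $[\Delta_z,\chi]$ is supported in $|\zeta|\ge20R_0/r$, and use \eqref{tail} with $r^2\cR\le L$. The function $\phi_n$ is $C^1$ in $r$, it is continuous with values in the form domain of $L$, and \eqref{evol} holds in the dual of this domain.

\emph{Step 3. Vanishing to infinite order.} In this step constants may depend on $r_0$. By \eqref{B}, we have $\pm B\le Cr^{1/2}(L+1)$ and $\pm B\le L/4+C$. Since $P$ commutes with $L$, equation \eqref{evol} gives, uniformly in $n$,
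\begin{align*}
r\partial_r\|\phi_n\|^2&\ge\ps{\phi_n,L\phi_n}-C\|\phi_n\|^2-O(r^\infty),\\
r\partial_r\|(1-P)\phi_n\|^2&\ge2m\|(1-P)\phi_n\|^2-Cr^{1/2}\ps{\phi_n,(L+1)\phi_n}-O(r^\infty).
\end{align*}
Given $k\in\R$, choose $2m\ge k+2$. Multiply the inequalities by $r^{-k}$ and $r^{-k-1/2}$ respectively, and integrate over $[\ep,r_0]$ against $dr/r$. The boundary terms at $\ep$ have the favourable sign, and we obtain
\[
\int_\ep^{r_0}r^{-k-1/2}\|(1-P)\phi_n\|^2\frac{dr}r\le C_k\Big(1+\int_\ep^{r_0}r^{-k}\|\phi_n\|^2\frac{dr}r\Big).
\]
Let $n\to\infty$, use \eqref{poly}, and let $\ep\to0$. With $I(k)=\int_0^{r_0}r^{-k}\mu(r)\,dr/r$, we find that $I(k)<\infty$ implies $I(k+1/2)<\infty$. Since $I(-2d-1)<\infty$ by \eqref{mu}, all the $I(k)$ are finite.

\emph{Step 4. A Carleman inequality.} A dot denotes $r\partial_r$. Let $\beta(r)=\tau(2\ln r-r/r_0)$, so that $\tau\le\dot\beta\le2\tau$ and $\ddot\beta=-\tau r/r_0$. Put $\Lambda=L+\tau$. For $\phi$ compactly supported in $0<r<r_0$, we claim that
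\begin{equation}\label{carl}
\int\frac r{\tau r_0}e^{-2\beta}\|\Lambda^{1/2}\phi\|^2\frac{dr}r\le64\int e^{-2\beta}\|\Lambda^{-1/2}(\dot\phi-L\phi)\|^2\frac{dr}r .
\end{equation}
Since $\cO$ and $K$ commute, we may treat them as non-negative numbers. With $\xi=e^{-\beta}\Lambda^{-1/2}\phi$ and $b=L-\dot\beta-r^2K/\Lambda$, the integral on the right is
\[
\int|\dot\xi-b\xi|^2\frac{dr}r=\int\big(|\dot\xi|^2+(b^2+\dot b)|\xi|^2\big)\frac{dr}r .
\]
We have $b\ge\Lambda-4\tau$ and $\dot b\ge2r^2K(1-1/\Lambda)+\tau r/r_0\ge\tau r/r_0$. Distinguishing whether $\Lambda\ge8\tau$, we get $b^2+\dot b\ge r\Lambda^2/(64\tau r_0)$. This proves \eqref{carl}.

\emph{Step 5. Conclusion.} By \eqref{B} with $\lambda=\tau$, and since $4-4\vartheta>1$,
\[
\|\Lambda^{-1/2}B\phi\|^2\le C\big(r_0^{6-8\vartheta}+r_0^2\big)\frac r{\tau r_0}\|\Lambda^{1/2}\phi\|^2 .
\]
As $\vartheta<3/4$, this term is absorbed by the left side of \eqref{carl} when $r_0$ is small. Apply \eqref{carl} to $\phi_n$ times a cutoff which is supported in $(\ep,r_0)$, equals $1$ on $[2\ep,r_0/2]$, and has a bounded derivative in $\ln r$. Let $n\to\infty$ and then $\ep\to0$. The contribution of $[\ep,2\ep]$ disappears because $I(4\tau)<\infty$. The source contributes at most $Cr_0^{-2d}e^{-2\beta(r_0)}$, by \eqref{f} and $2\beta(r_0)-2\beta(r)\le4\tau r_0/r$. We are left with
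\[
e^{-2\beta(r_0/4)}\int_{r_0/8}^{r_0/4}\mu(r)\frac{dr}r\le Cr_0^{-2d}e^{-2\beta(r_0/2)},
\]
where $C$ does not depend on $r_0$. By \eqref{mu}, the integral is at least $ce^{-\tau}$. Hence $(4/e)^\tau\le Cr_0^{-2d}$, which is false for small $r_0$. This proves Proposition \ref{prop} in case (F).

\subsection{Bosons}
Here $\psi_n\ge0$. Define the non-negative functions
\[
\Theta_n(z,Y)=\chi(z)\int\Big(1-e^{-(U(z,Y)-U(z',Y))^2}\Big)(\chi\psi_n)(z',Y)\,dz',
\]
which are bounded in $L^2$. Apply Lemma \ref{inv} with $\Pi=|\chi\rangle\langle\chi|$ and average against a Gaussian in $t$. This gives $\ps{\Theta_n,\psi_n}\to0$. Let $S_b$ be the translation by $b\in\R^{2d}$ in the variable $z$. We will show that, for every $b$,
\begin{equation}\label{shift}
\int_0^1\ps{\Theta_n,S_{\theta b}\,\chi\psi_n}\,d\theta\to0 .
\end{equation}
This is enough. Indeed, let $\xi_n(Y)=\int\chi\psi_n\,dz$. By Lemma \ref{point}, $\int\Theta_n\,dz\ge c\xi_n$. Integrating \eqref{shift} over $b$ in a large ball and keeping only $\theta\ge1/2$, we get $\int\xi_n^2\,dY\to0$. Nash's inequality in $z$ and \eqref{fib} then give $\chi\psi_n\to0$, contradicting \eqref{mass}.

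\emph{Step 1. Positivity and analyticity.} Let $\cK=H-H'$, acting on functions with no symmetry in $X$. For $0\le s<1/(2M)$ and a bounded function $F(z)$, we have pointwise
\[
|e^{-s\cK}F\psi_n|\le e^{-s\cK}|F|\psi_n\le\|F\|_\infty\psi_n .
\]
For $T=0$ this holds because $e^{-sH}$ preserves positivity. For $T>0$, note in addition that $e^{-s\cK}F\psi_n$ is a multiple of the kernel of $e^{-sH}Fe^{-(1/2T-s)H}P_{\rm sym}$, where the symmetrizer $P_{\rm sym}$ also preserves positivity. For $k\in\R^{2d}$ it follows that $\|e^{-s\cK}e^{ik\cdot z}\chi\psi_n\|^2\le\ps{\psi_n,\chi\psi_n}\le C$. The functions
\[
f_n(s)=\ps{\Theta_n,e^{-ik\cdot z}e^{-s\cK}e^{ik\cdot z}\chi\psi_n}
\]
are therefore uniformly bounded and continuous on $0\le\operatorname{Re}s<1/(2M)$, and analytic inside. For real $s$ we have $|f_n(s)|\le\ps{\Theta_n,\psi_n}\to0$. By Vitali's theorem, $f_n\to0$ in the open strip. Deforming the contour, we get for all $k$ and $t>0$
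\begin{equation}\label{bdry}
\int_0^te^{is|k|^2}f_n(is)\,ds\to0 .
\end{equation}

\emph{Step 2. Regularization.} Fix $b$ and $\ep>0$. We construct $\Phi_n$ such that, for large $n$,
\begin{equation}\label{reg}
\|\Phi_n-\chi\psi_n\|\le\ep,\qquad\sup_{0\le\theta\le1}\|\cK S_{\theta b}\Phi_n\|\le C_\ep .
\end{equation}
If $d=1$, put $J=1$. If $d\ge2$, put
\[
J=\iota\Big(g_0(z)+\sum_jg(z,y_j)+l^{-1}\sum_j\beta(y_j)^2\Big).
\]
Here $\iota$ is smooth with values in $[0,1]$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$, and $\beta\in C_c^\infty$ equals $1$ on a large ball. The smooth function $g(z,y_j)\ge0$ equals $1$ if the segment $z+[0,1]b$ comes within $\varrho$ of the collision set $\{x=y_j\}\cup\{y=y_j\}$, and $0$ if it stays at distance at least $2\varrho$. The function $g_0$ is defined likewise with $\{x=y\}$.

On the support of $\chi$ we have $|\nabla J|\le C$ and $|\Delta J|\le C\omega$. Moreover $J=1$ unless $\omega\ge cl$ or $z$ lies in a set of measure at most $C\omega\varrho^{d-1}$. Let $\Phi_n=\eta*(J\chi\psi_n)$, where $\eta$ is a mollifier in $z$ of radius less than $\varrho/2$. By \eqref{fib}, the first bound in \eqref{reg} holds if we take $l$ large, then $\varrho$ small, then $\eta$ narrow.

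For the second bound, $\cK(J\chi\psi_n)=-[\Delta,J\chi]\psi_n$ is bounded in $L^2$ by \eqref{cacc}. Since $\cK-V$ commutes with translations in $z$,
\[
\cK S_{\theta b}\Phi_n=S_{\theta b}\,\eta*\big(\cK(J\chi\psi_n)-VJ\chi\psi_n\big)+VS_{\theta b}\Phi_n .
\]
As $p\ge2$, the norm of $V(\cdot,Y)$ in $L^2$ on the supports involved is at most $C\omega(Y)$. Convolution with $\eta$ maps $L^1$ to $L^2$ and $L^2$ to $L^\infty$. So both terms containing $V$ are bounded by $C\|\omega\chi\psi_n\|$, and \eqref{reg} follows.

\emph{Step 3. A fast boost is a translation.} We have $e^{-ik\cdot z}\cK e^{ik\cdot z}=\cK-2ik\cdot\nabla_z+|k|^2$. Take $k=b/(2t)$. By Duhamel's formula and \eqref{reg}, for $0\le s\le t$,
\[
\big\|e^{is|k|^2}e^{-ik\cdot z}e^{-is\cK}e^{ik\cdot z}\chi\psi_n-S_{sb/t}\,\chi\psi_n\big\|\le2\ep+C_\ep t .
\]
By \eqref{bdry}, the upper limit of the integral in \eqref{shift} is at most $C(\ep+C_\ep t)$. We let $t\to0$ and then $\ep\to0$. This proves Proposition \ref{prop} in case (B). \qed

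\subsection{Remark on analytic differences}\label{analytic}
Assumptions (F) and (B) were used only in \eqref{form} and in the last two subsections. Let $d\ge2$, and let $u\ne0$ be a fixed function, real analytic on $\R^d\setminus\{0\}$. Then Theorem \ref{main} holds for both statistics without these assumptions, with $c$ depending on $u$. This covers two Lennard-Jones potentials for fermions.

Indeed, the second difference $\partial^2u$ defined in \eqref{second} below is then analytic on a connected set of full measure. It is not identically zero, so it is non-zero almost everywhere. Two applications of the Cauchy-Schwarz inequality give
\[
\gamma\big(|U(\cdot,Y)-\lambda|\le\ep\big)^4\le\gamma^{\otimes2}\big(|\partial^2u|\le4\ep\big),
\]
which tends to $0$ with $\ep$, uniformly in $Y$ and $\lambda$. In the proof of \eqref{poly} with $r=1$, we can thus replace $1-\eta_m$ by any positive number. Hence $P\phi_n(1)\to0$ for every $m$. Since $\cO^{1/2}\phi_n(1)$ is bounded, $\phi_n(1)\to0$, which contradicts \eqref{mass}.

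\section*{Appendix}

\subsubsection*{Proof of Lemma \ref{point}}
Suppose that a set $\mathcal A\subset\R^d$ and its complement both have positive measure. Then there is a point $\xi_0$ such that each of them occupies a fixed proportion of $B(\xi_0,r)$, for all $r\le1$. Indeed, by continuity $\mathcal A$ fills exactly half of some cube, and every such cube contains another one of half the side. We take for $\xi_0$ the limit of these nested cubes.

In what follows $z_0=(\xi_0,0)$, $x,x'\in B(\xi_0,r/2)$ and $y,y'\in B_{r/2}$. It suffices to find a signed sum of the values of $U$ at two or four corners of $\{x,x'\}\times\{y,y'\}$ which cancels constants, does not depend on $Y$, and is non-zero for a fixed proportion of the $(x,x',y,y')$. For $\ep_r$ small, its modulus then exceeds $4\ep_r$ for half this proportion, and there $|U-\lambda|>\ep_r$ at one of the corners.

If $u=0$, we take for $\mathcal A$ a non-trivial superlevel set of $\nu$, and use $U(x,y)-U(x',y)=\nu(x)-\nu(x')$. If $u\ne0$, we use the alternating sum over the four corners, which equals
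\begin{equation}\label{second}
\partial^2u=u(x'-y)-u(x-y)-u(x'-y')+u(x-y') .
\end{equation}
The function $u$ decays, so it is not affine. If it agrees with an affine function on a set of positive measure, let $\mathcal A$ be the set where they agree. Otherwise take any $\xi_0$. In both cases,
\begin{equation}\label{notaff}
\text{$u$ differs from each affine function on a fixed proportion of $B(\xi_0,r)$, for all $r\le1$.}
\end{equation}

Write $\partial_ku=u(\cdot+k)-u$. Then \eqref{second} is $\partial_ku(\xi)-\partial_ku(\xi')$, with $\xi=x-y$, $\xi'=x-y'$ and $k=x'-x$. After translating and rescaling, we must bound from below the measure of the set of $(\xi,\xi',k)\in B_4^3$ where this difference is non-zero. We follow the self-correction argument of \cite{BLR}.

Suppose that this measure is at most $\ep^2$, with $\ep$ small. For all $k\in B_4$ outside a set of measure $\ep$, the function $\partial_ku$ is then constant on $B_4$ outside a set of measure $\ep$. Every $k\in B_2$ is a sum of two such vectors, the first one in $B_1$. So $\partial_ku$ equals a constant $l(k)$ on $B_3$ outside a set of measure $2\ep$, for every $k\in B_2$. It follows that $l(k+k')=l(k)+l(k')$ whenever $k,k',k+k'\in B_2$. Also $l(k)\to0$ as $k\to0$, since translations are continuous in measure. Hence $l$ is linear. By Fubini's theorem there is $\xi\in B_1$ such that $u=u(\xi)+l(\cdot-\xi)$ on $B_1$, outside a set of measure $2^{d+1}\ep$. For $\ep$ small, independently of $r$, this contradicts \eqref{notaff}. \qed

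\end{document}
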